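\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\bdf}{\overline{\mathsf{df}}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\ovlp}{\mathrm{ovlp}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\gcv}{\mathrm{gcv}}
\newcommand{\cgcv}{\mathrm{cgcv}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rms}{rms}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
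\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the consistency of\\ corrected generalized cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corrected generalized cross-validation (CGCV) estimates the prediction risk of
an average of $M$ penalized least-squares fits, each trained on a random
subsample. Bellec, Du, Koriyama, Patil and Tan proved that its relative error
is of order $n^{-1/2}$ for Gaussian linear models and strongly convex
penalties. We give a short, self-contained proof of their theorem. The idea is
to treat the minimizer of the population objective as one more fit, which has
seen no data. The actual fits make an acute angle with this deterministic
vector, and this bounds the ensemble risk from below. A single Stein identity,
applied to a fit and to this vector in both orders, then identifies the degrees
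of freedom adjustment and shows that it concentrates. The resulting bounds
imply the original ones and do not depend on $M$, whereas the original bounds
grow as $M^4$.
\end{abstract}

\section{Introduction}

Averaging estimators trained on subsamples is a standard way to reduce
variance, and tuning such an ensemble requires an estimate of its risk. For a
single fit, generalized cross-validation (GCV) supplies one by rescaling the
training error with a function of the degrees of freedom
\citep{craven1979}. For a finite ensemble in high dimensions the same recipe
is biased, because each observation is in-sample for some fits and
out-of-sample for others. \citet{bdkpt} computed this bias, subtracted an
estimate of it, and proved a finite-sample guarantee for the resulting
estimator, CGCV.

The formula for CGCV is simple, but the proof of its guarantee is long. It
goes through a separate theorem on two intermediate estimators and relies on a
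chi-square type moment inequality of \citet{bellec2023}. It also loses a factor
$M^4$, which its authors expected to be an artifact of their method. This paper
addresses the following question:
\begin{center}
Does the guarantee for CGCV follow from basic Gaussian calculus, at no cost in $M$?
\end{center}

\subsection{Summary of results}

\begin{enumerate}
\item \textbf{A short proof.}
We prove the finite-sample theorem for CGCV \citep[Section 4.2]{bdkpt} under
its original assumptions (Theorem~\ref{thm:main}). The only probabilistic
inputs are the second-order Stein inequality, the Gaussian Poincar\'e
inequality, the tail of the norm of a Gaussian matrix, and the variance of a
sample sum. The derivative formula for nonsmooth penalties is proved here as
well.

\item \textbf{Bounds free of the ensemble size.}
The bounds hold uniformly in $M$, and they depend more mildly than the
original ones on each of the other problem parameters
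(Remark~\ref{rem:compare}).

\item \textbf{Companion guarantees.}
The same lemmas give the other two finite-sample theorems of \citet{bdkpt},
on the intermediate estimators and on the inconsistency of GCV
(Corollaries~\ref{cor:inter} and~\ref{cor:gcv}). We do not treat their
asymptotic results for ridge ensembles with non-Gaussian data.
\end{enumerate}

\subsection{Related work}

\paragraph{GCV for a single estimator.}
\citet{bellec2023} proved that GCV is consistent for general convex penalties
under Gaussian designs. \citet{bellecshen} expressed the derivatives of the
estimator through a single matrix. In their Section 5 they also related the
trace of that matrix to the degrees of freedom. Our Lemma~\ref{lem:deriv} is
their Theorem 1 for the square loss, proved by their factorization argument,
and Lemma~\ref{lem:calib} includes a different proof of the trace relation.
More recently, \citet{bellec2025,bellec2026} used the same matrix and a
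conditioning argument to analyze approximate leave-one-out cross-validation
for one estimator.

\paragraph{Risk estimation for ensembles.}
\citet{du2023} showed that GCV is consistent for infinite ridge ensembles and
can fail for finite ones. \citet{koriyama2024} characterized and estimated the
risk of ensembles with general losses. Their guarantees are asymptotic and
assume isotropic features, separable penalties and an i.i.d.\ signal. We know
of no proof of the finite-sample theorem for CGCV besides the original one.

\paragraph{Comparison with the original proof.}
From \citet{bdkpt} we keep the augmented Gaussian matrix, the normalized error
vectors, the Stein identity for residual inner products over a set of rows,
and the use of the Poincar\'e inequality. Their proof then needs three further
arguments: one for the trace relation, based on
\citet[Theorem 7.1]{bellec2023}, one for the concentration of the degrees of
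freedom, and one for a lower bound on the ensemble risk. We obtain all three
facts from one deterministic reference direction (Lemmas~\ref{lem:angle}
and~\ref{lem:calib}), and we bypass the theorem on intermediate estimators.
Applying Stein's formula along a fixed direction is familiar from de-biasing
\citep{belleczhang}, and the population minimizer appears for another purpose
in a remark of \citet[Section 4.2]{bdkpt}. Our contribution is the angle bound
for this minimizer and its use on both sides of the Stein identity.

\subsection{Organization}

Section~\ref{sec:background} defines the estimators.
Section~\ref{sec:results} states the results and outlines the argument, and
Section~\ref{sec:discussion} discusses its scope. Appendix~\ref{app:main}
contains the whole proof of Theorem~\ref{thm:main}.
Appendix~\ref{app:cor} derives the corollaries.

\section{Background}\label{sec:background}

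\subsection{Ensemble estimator and prediction risk}

The data are a matrix $X\in\R^{n\times p}$ with rows $x_i^\top$ and a vector
$y\in\R^n$. For $J\subset[n]$, write $L_J$ for the diagonal matrix that
projects onto the coordinates in $J$. Given subsamples $I_1,\dots,I_M$ of size
$k$, put $L_m=L_{I_m}$ and
\[
\hat\beta_m=\argmin_{b\in\R^p}\ \frac{\|L_m(y-Xb)\|^2}{2k}+g(b),
\qquad r_m=y-X\hat\beta_m,
\qquad \df_m=\tr\Big[\frac{\partial X\hat\beta_m}{\partial y}\Big].
\]
Let $\tilde\beta$ and $\bdf$ be the averages of $\hat\beta_m$ and $\df_m$ over
$m\in[M]$. In the model of Assumption~\ref{as:data} below, the squared
prediction risk of $\tilde\beta$, given the data and the subsamples, is
\[
R_M=\frac1{M^2}\sum_{m,\ell\in[M]}R_{m\ell},
\qquad
R_{m\ell}=\sigma^2+(\hat\beta_m-\beta_0)^\top\Sigma(\hat\beta_\ell-\beta_0).
\]

\subsection{GCV and its correction}

\citet{bdkpt} estimate $R_{m\ell}$ in two ways. For $\est\in\{\ovlp,\full\}$,
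set $\hat R^{\est}_{m\ell}=r_m^\top L_Jr_\ell/d^{\est}_{m\ell}$, where
\begin{equation}\label{eq:denoms}
\begin{aligned}
J&=I_m\cap I_\ell, &
d^{\ovlp}_{m\ell}&=|I_m\cap I_\ell|\,(1-\df_m/k)(1-\df_\ell/k)
&&\text{for }\est=\ovlp,\\
J&=[n], &
d^{\full}_{m\ell}&=n-\df_m-\df_\ell+|I_m\cap I_\ell|\,\df_m\df_\ell/k^2
&&\text{for }\est=\full.
\end{aligned}
\end{equation}
Their intermediate estimators of $R_M$ are
$\tilde R^{\est}_M=M^{-2}\sum_{m,\ell}\hat R^{\est}_{m\ell}$. CGCV uses only
the diagonal terms.

\begin{definition}[GCV and corrected GCV; \citealp{bdkpt}]
For $\est\in\{\ovlp,\full\}$,
\[
\tilde R^{\gcv}_M=\frac{\|y-X\tilde\beta\|^2/n}{(1-\bdf/n)^2},
\qquad
\tilde R^{\cgcv,\est}_M=\tilde R^{\gcv}_M
-\frac{(\bdf/n)^2}{(1-\bdf/n)^2}\Big(\frac nk-1\Big)
\frac1{M^2}\sum_{m\in[M]}\hat R^{\est}_{mm}.
\]
\end{definition}

\section{Non-asymptotic analysis}\label{sec:results}

We work in the setting of \citet[Section 4]{bdkpt}.

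\begin{assumption}[Subsamples]\label{as:sampling}
Each $I_m$ is a uniformly random $k$-element subset of $[n]$. These sets are
independent of each other and of $(X,y)$.
\end{assumption}

\begin{assumption}[Gaussian linear model]\label{as:data}
The $x_i$ are i.i.d.\ $N(0,\Sigma)$ with $\Sigma\succ0$, and
$y=X\beta_0+\varepsilon$, where $\varepsilon\sim N(0,\sigma^2I_n)$ is
independent of $X$ and $\sigma>0$.
\end{assumption}

\begin{assumption}[Strong convexity]\label{as:penalty}
All fits use the same penalty $g:\R^p\to\R$, and
$b\mapsto g(b)-\mu\,b^\top\Sigma b/2$ is convex for some $\mu>0$.
\end{assumption}

Throughout, $c=k/n$, $\gamma=\max(1,p/n)$ and $\tau=\min(1,\mu)$. The letter
$C$ denotes an absolute constant. Nothing is assumed about the size of
$\beta_0$.

\subsection{Guarantees for corrected GCV}

\begin{theorem}[Bounds for CGCV, uniform in the ensemble size]\label{thm:main}
Under Assumptions~\ref{as:sampling}--\ref{as:penalty}, for all $M\ge1$ and
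$\epsilon\in(0,1)$,
\[
\PP\bigg(\Big|\frac{\tilde R^{\cgcv,\ovlp}_M}{R_M}-1\Big|>\epsilon\bigg)
\le\frac{C\gamma^{9}}{\epsilon^2\tau^{11}c^6\,n},
\qquad
\PP\bigg(\Big|\frac{\tilde R^{\cgcv,\full}_M}{R_M}-1\Big|>\epsilon\bigg)
\le\frac{C\gamma^{7}}{\epsilon^2\tau^{9}c^2\,n}.
\]
In particular, both ratios are $1+O_{\PP}(n^{-1/2})$ when $\mu^{-1}$, $p/n$
and $n/k$ are bounded, however $M$ varies with $n$.
\end{theorem}

\begin{remark}[Recovering the original bounds]\label{rem:compare}
A probability is at most its square root. Since $M,\gamma\ge1$ and
$c,\tau\le1$, the two probabilities are therefore bounded, respectively, by
\[
\frac{C\gamma^{9/2}}{\epsilon\tau^{11/2}c^3\sqrt n}
\le\frac{CM^4\gamma^{15/2}}{\epsilon\tau^6c^6\sqrt n}
\qquad\text{and}\qquad
\frac{C\gamma^{7/2}}{\epsilon\tau^{9/2}c\sqrt n}
\le\frac{CM^4\gamma^{13/2}}{\epsilon\tau^6c^4\sqrt n}.
\]
The right-hand sides are the bounds of \citet{bdkpt}.
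\end{remark}

\subsection{Guarantees for the intermediate estimators and GCV}

The next two results imply the corresponding theorems in
\citet[Sections 4.1 and 4.2]{bdkpt}, after taking square roots of the tail
bounds as in Remark~\ref{rem:compare}. If an overlap is empty, we read
$d^{\ovlp}_{m\ell}\hat R^{\ovlp}_{m\ell}$ as zero and count
$\tilde R^{\ovlp}_M$ as having infinite error.

\begin{corollary}[Bounds for the intermediate estimators]\label{cor:inter}
Under Assumptions~\ref{as:sampling}--\ref{as:penalty}, for
$\est\in\{\ovlp,\full\}$, $m,\ell\in[M]$ and $\epsilon\in(0,1)$,
\[
\bigg\|\frac{d^{\est}_{m\ell}}{n}\,
\frac{\hat R^{\est}_{m\ell}-R_{m\ell}}{\sqrt{R_{mm}R_{\ell\ell}}}\bigg\|_{L^2}
\le\frac{C\gamma^{3/2}}{\tau^{3/2}c\sqrt n},
\qquad
\PP\bigg(\Big|\frac{\tilde R^{\est}_M}{R_M}-1\Big|>\epsilon\bigg)
\le\frac{CM^2\gamma^7}{\epsilon^2\tau^7c^{\,j}n},
\]
with $j=10$ for $\ovlp$ and $j=2$ for $\full$. The first bound also holds if
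the fits use different $\mu$-strongly convex penalties.
\end{corollary}

\begin{corollary}[GCV overestimates the risk]\label{cor:gcv}
Under Assumptions~\ref{as:sampling}--\ref{as:penalty}, if $c<1$, then for all
$\delta\in(0,1)$,
\[
\PP\bigg(\frac{\tilde R^{\gcv}_M}{R_M}\ge1+\frac{\delta^2c(1-c)}{2M}\bigg)
\ge\PP\bigg(\frac{\bdf}{k}\ge\delta\bigg)
-\frac{CM\gamma^{7/2}}{\delta^2\tau^{9/2}c^2(1-c)\sqrt n}.
\]
\end{corollary}

\subsection{Proof outline}

After whitening and normalizing, fit $m$ is described by a unit error vector
$v_m$ and a residual $t_m=Zv_m$, where $Z$ is a standard Gaussian matrix.
Stein's formula (Lemma~\ref{lem:stein}) gives
\begin{equation}\label{eq:outline}
t_m^\top L_Jt_\ell\approx\tr[L_JV_mU_\ell]\,\ip{v_m}{v_\ell}.
\end{equation}
The two fits enter this formula differently. The diagonal matrix $V_m$ has
entries averaging $\theta_m=1-\df_m/k$ on $I_m$. The diagonal matrix $U_\ell$
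has the entry $\omega_\ell$ throughout $I_\ell$, where $\omega_\ell$ is an
unobserved scalar. Both matrices have entries $1$ elsewhere.

The left side of \eqref{eq:outline} is symmetric in the two fits, and the
formula also holds if one of them is replaced by a constant unit vector $u$.
Using it in both orders gives
\[
\theta_m\ip{u}{v_m}\ \approx\ \frac{(Zu)^\top L_mZv_m}{k}
\ \approx\ \omega_m\ip{u}{v_m}.
\]
The middle term and $\ip{u}{v_m}$ have small gradients, so they are nearly
constant. Thus all the $\theta_m$ and $\omega_m$ are close to one
deterministic number, provided that $\ip{u}{v_m}$ stays away from zero. The
direction of the population minimizer has this property
(Lemma~\ref{lem:angle}). The same property prevents cancellation in the
average of the fits, which bounds $R_M$ from below. Summing
\eqref{eq:outline} over $m$ and $\ell$ then produces the CGCV formula.

\section{Discussion}\label{sec:discussion}

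\paragraph{The reference direction.}
One could try to take for $u$ the coordinate that carries the noise. Its inner
product with $v_m$ has size $\sigma/\sqrt{R_{mm}}$, which degenerates when the
estimation error dominates the noise. The population minimizer adapts to the
signal and to the penalty. This is why Theorem~\ref{thm:main} needs no bound
on the signal-to-noise ratio.

\paragraph{Limits of the argument.}
We do not claim that the powers of $\gamma$, $\tau$ and $c$ are optimal.
Gaussianity and strong convexity are used throughout, so the proof does not
cover the lasso or heavy-tailed data.

\appendix
\begin{center}\Large\bf Supplement\end{center}

\subsection*{Notation}

We write $\|\cdot\|$ for the Euclidean norm or the operator norm, and
$\|\cdot\|_F$ for the Frobenius (Hilbert--Schmidt) norm. The derivative of $h$
in the direction $\Delta$ is $\D h[\Delta]$. The notation $a\lesssim b$ means
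$a\le Cb$, and $Y=O_2(a)$ means $(\E Y^2)^{1/2}\lesssim a$. The standard facts
(F1)--(F4) are stated in Appendix~\ref{app:facts}. Facts (F1) and (F2) are
always applied conditionally on the subsamples.

\section{Proof of the main result}\label{app:main}

\subsection{Preparatory definitions and lemmas}

Let $q=p+1$. The matrix $Z=[X\Sigma^{-1/2}\mid\varepsilon/\sigma]
\in\R^{n\times q}$ has i.i.d.\ $N(0,1)$ entries, and we call its rows
$z_i^\top$. Identify $b\in\R^p$ with
$h=(\Sigma^{1/2}(b-\beta_0),-\sigma)\in\R^q$, so that $Zh=Xb-y$. Put
$f(h)=g(b)$ for vectors of this form and $f(h)=+\infty$ otherwise. Then $f$ is
closed and $\tau$-strongly convex, and hence
\begin{equation}\label{eq:mono}
\ip{w-w'}{h-h'}\ge\tau\|h-h'\|^2
\qquad\text{for all } w\in\partial f(h),\ w'\in\partial f(h').
\end{equation}
Let $h_m$ correspond to $\hat\beta_m$, and let $h_*$ minimize the population
objective $\|h\|^2/2+f(h)$. The first-order conditions are
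\begin{equation}\label{eq:kkt}
-Z^\top L_mZh_m/k\in\partial f(h_m),\qquad -h_*\in\partial f(h_*).
\end{equation}
These vectors have last coordinate $-\sigma\ne0$, so we may define
\[
v_m=\frac{h_m}{\|h_m\|},\qquad u=\frac{h_*}{\|h_*\|},\qquad t_m=Zv_m,\qquad
\theta_m=1-\frac{\df_m}{k},\qquad Q=\frac1M\sum_{m}R_{mm}.
\]
Note that $R_{m\ell}=\ip{h_m}{h_\ell}$, $r_m=-\sqrt{R_{mm}}\,t_m$ and
$R_M=\|M^{-1}\sum_mh_m\|^2$. Finally, set
\[
K=\frac{\|Z\|^2}{k\tau},\qquad
\eta=\frac{\gamma^{3/2}}{c\tau\sqrt n},\qquad
\zeta=\frac{\eta}{\sqrt\tau}.
\]
By (F3), $\E\|Z\|^6\lesssim(n\gamma)^3$. Therefore
\begin{equation}\label{eq:moments}
(\|Z\|+\sqrt n+\sqrt q)(1+K)=O_2(n\eta),\qquad \|Z\|/(k\tau)=O_2(\eta).
\end{equation}

The four lemmas below are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Derivative formula]\label{lem:deriv}
For fixed $I_m$, the map $Z\mapsto h_m$ is locally Lipschitz. For almost every
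$Z$ there is a unique $B_m\in\R^{q\times q}$ such that, for all
$\Delta\in\R^{n\times q}$,
\[
\D h_m[\Delta]=-B_m(\Delta^\top L_mZh_m+Z^\top L_m\Delta h_m).
\]
It satisfies $\|B_m\|\le1/(k\tau)$ and $w^\top B_mw\ge0$ for all $w$. The
diagonal matrix $V_m$ with entries
$(V_m)_{ii}=1-\ind_{\{i\in I_m\}}z_i^\top B_mz_i$ satisfies
$\tr[L_mV_m]=k\theta_m$, and these entries lie in $[1/(1+K),1]$.
\end{lemma}

With $A_m=(I_q-v_mv_m^\top)B_m$, the chain rule gives
\begin{equation}\label{eq:dv}
\D v_m[\Delta]=-A_m(\Delta^\top L_mt_m+Z^\top L_m\Delta v_m),
\qquad
\|\D v_m[\Delta]\|\le\frac{2\|Z\|}{k\tau}\|\Delta\|_F.
\end{equation}
The trace $\kappa_m=\tr A_m$ is nonnegative, since it is the sum of
$w^\top B_mw$ over an orthonormal basis of $v_m^\perp$. Define
\[
\omega_m=\frac1{1+\kappa_m}\in(0,1],\qquad U_m=I_n-(1-\omega_m)L_m .
\]
We add the reference direction to the list of fits under the index $0$, by
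setting $v_0=u$, $t_0=Zu$, $I_0=\emptyset$ and $B_0=0$. Then \eqref{eq:dv}
holds for $m=0$ too, and $V_0=U_0=I_n$.

\begin{lemma}[Acute angle]\label{lem:angle}
With probability at least $1-1/(2k)$,
\[
\Big\langle u,\frac1M\sum_{m\in[M]}h_m\Big\rangle\ge\frac{\sqrt{\tau Q}}3,
\qquad\text{and hence}\qquad Q\le\frac{9R_M}{\tau}.
\]
In particular (the case $M=1$), $\PP(\ip{u}{v_m}<\sqrt\tau/3)\le1/(2k)$ for
each $m\in[M]$.
\end{lemma}

\begin{lemma}[Stein identity]\label{lem:stein}
For $m,\ell\in\{0,\dots,M\}$ and any $J\subset[n]$ determined by the
subsamples,
\[
t_m^\top L_Jt_\ell=\tr[L_JV_mU_\ell]\,\ip{v_m}{v_\ell}+O_2(n\eta).
\]
\end{lemma}

\begin{lemma}[Calibration]\label{lem:calib}
There is a deterministic $\theta_*$ such that, for every $m\in[M]$,
\[
\theta_m=\theta_*+O_2(\zeta/c),\qquad \omega_m=\theta_*+O_2(\zeta/c).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

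Put $\bar\theta=M^{-1}\sum_m\theta_m$ and
\[
\nu=1-\frac{\bdf}n=1-c+c\bar\theta,\qquad
\rho=\Big(\frac1c-1\Big)\Big(\frac{\bdf}{n}\Big)^2=c(1-c)(1-\bar\theta)^2 .
\]
Expanding squares gives $\nu^2+\rho=1-c+c\bar\theta^2$, and also
$d^{\full}_{mm}/n=1-c+c\theta_m^2$ and $d^{\ovlp}_{mm}/n=c\theta_m^2$. With
$J$ as in \eqref{eq:denoms}, define the errors
\[
E_{m\ell}=\frac{t_m^\top t_\ell}{n}
-\big(\nu^2+\rho\ind_{\{m=\ell\}}\big)\ip{v_m}{v_\ell},
\qquad
\xi^{\est}_{m\ell}=\frac{t_m^\top L_Jt_\ell-d^{\est}_{m\ell}\ip{v_m}{v_\ell}}{n}.
\]
Substituting $r_m=-\sqrt{R_{mm}}\,t_m$ in the definition of CGCV yields the
exact decomposition
\begin{equation}\label{eq:decomp}
\tilde R^{\cgcv,\est}_M-R_M
=\underbrace{\frac1{\nu^2M^2}\sum_{m,\ell}\sqrt{R_{mm}R_{\ell\ell}}\,E_{m\ell}}_{T_1}
-\underbrace{\frac1{\nu^2M^2}\sum_m\frac{n\rho}{d^{\est}_{mm}}
R_{mm}\,\xi^{\est}_{mm}}_{T_2}.
\end{equation}

\paragraph{Control of the errors.}
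We claim that $E_{m\ell}$ and $\xi^{\est}_{mm}$ are $O_2(\zeta)$. By
Lemma~\ref{lem:calib} and the triangle inequality, any two of the numbers
$\theta_m,\omega_\ell,\bar\theta\in[0,1]$ differ by $O_2(\zeta/c)$.

For $m=\ell$, Lemma~\ref{lem:stein} with $J=I_m$ and $J=[n]$ gives
\[
\|L_mt_m\|^2/n=c\theta_m\omega_m+O_2(\eta),\qquad
\|t_m\|^2/n=1-c+c\theta_m\omega_m+O_2(\eta).
\]
Replacing $\theta_m\omega_m$ by $\theta_m^2$ or by $\bar\theta^2$ changes the
right sides by $O_2(\zeta)$. This proves the claim for $\xi^{\est}_{mm}$ and
$E_{mm}$.

For $m\ne\ell$, the set $I_\ell$ is independent of $V_m$, so (F4) gives
$\tr[L_\ell V_m]=c\tr V_m+O_2(\sqrt k)$. Since $\tr V_m=n(1-c+c\theta_m)$,
\[
\tr[V_mU_\ell]/n=(1-c+c\theta_m)(1-c+c\omega_\ell)+O_2(n^{-1/2})
=\nu^2+O_2(\zeta).
\]
Lemma~\ref{lem:stein} with $J=[n]$ now proves the claim for $E_{m\ell}$.

\paragraph{Control of the denominators.}
Let $\Omega$ be the event that $\|Z\|\le2\sqrt n+\sqrt q$ and
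$Q\le9R_M/\tau$. By (F3) and Lemma~\ref{lem:angle},
$\PP(\Omega^c)\le e^{-n/2}+1/(2k)\lesssim1/(cn)$. On $\Omega$ we have
$1+K\lesssim\gamma/(c\tau)$, so Lemma~\ref{lem:deriv} gives, for all $m$ at
once,
\begin{equation}\label{eq:lower}
\theta_m\gtrsim c\tau/\gamma,\qquad
\nu\gtrsim(1-c+c^2)\tau/\gamma\gtrsim\tau/\gamma .
\end{equation}
Moreover $\rho\le c(1-c)$ and $1-c\le\nu$, so
$n\rho/d^{\full}_{mm}\le1$ and $n\rho/d^{\ovlp}_{mm}\le\nu/\theta_m^2$.

\paragraph{Conclusion.}
For an $M\times M$ array $x$, let
$\rms(x)=(M^{-2}\sum_{m,\ell}x_{m\ell}^2)^{1/2}$. If every entry is
$O_2(\zeta)$, then so is $\rms(x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\frac1{M^2}\sum_{m,\ell}\sqrt{R_{mm}R_{\ell\ell}}\,|x_{m\ell}|\le Q\rms(x).
\end{equation}
Apply this to $E$ and to the diagonal array $\Xi$ with entries
$\xi^{\est}_{mm}$. On $\Omega$ we obtain
\begin{equation}\label{eq:final}
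\frac{|T_1|}{R_M}\lesssim\frac{\gamma^2}{\tau^3}\rms(E),
\qquad
\frac{|T_2|}{R_M}\lesssim\rms(\Xi)\times
\begin{cases}
\gamma^3/(c^2\tau^4),&\est=\ovlp,\\
\gamma^2/\tau^3,&\est=\full.
\end{cases}
\end{equation}
Both $\rms(E)$ and $\rms(\Xi)$ have second moment
$\lesssim\zeta^2=\gamma^3/(c^2\tau^3n)$. Markov's inequality gives the two
bounds of the theorem, and each of them absorbs $\PP(\Omega^c)$. \qed

\subsection{Proofs of the lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
Drop the index $m$ and let $S=Z^\top LZ$. Let $S'$ and $h'$ belong to another
matrix $Z'$. Then \eqref{eq:mono} and \eqref{eq:kkt} give
\begin{equation}\label{eq:stab}
k\tau\|h'-h\|^2+\|LZ'(h'-h)\|^2\le\ip{(S-S')h}{h'-h}.
\end{equation}
Thus $\|h'-h\|\le\|S'-S\|\,\|h\|/(k\tau)$. It follows that $h$ is locally
bounded, then that it is locally Lipschitz, and so it is differentiable almost
everywhere. Also $LZh\ne0$ almost everywhere. Indeed, $LZh=0$ forces
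$0\in\partial f(h)$, so $h$ is the minimizer of $f$. This is a fixed nonzero
vector, and it lies in $\ker LZ$ only for a null set of $Z$.

Fix $Z$ with both properties and put
$w(\Delta)=-(\Delta^\top LZh+Z^\top L\Delta h)$. Take $Z'=Z+s\Delta$ in
\eqref{eq:stab}, divide by $s^2$ and let $s\to0$:
\[
k\tau\|\D h[\Delta]\|^2+\|LZ\,\D h[\Delta]\|^2\le\ip{w(\Delta)}{\D h[\Delta]}.
\]
So $\D h$ vanishes on the kernel of the linear map $w(\cdot)$. This map is
onto $\R^q$, because $w(LZha^\top)=-(\|LZh\|^2I_q+Shh^\top)a$ for $a\in\R^q$,
and the matrix in parentheses is invertible since $h^\top Sh=\|LZh\|^2>0$.
Hence $\D h[\Delta]=Bw(\Delta)$ for a unique matrix $B$, and
\begin{equation}\label{eq:energy}
k\tau\|Bw\|^2+\|LZBw\|^2\le w^\top Bw\qquad\text{for all }w\in\R^q.
\end{equation}
This gives $\|B\|\le1/(k\tau)$ and $w^\top Bw\ge0$. The last coordinate of $h$
is constant, so $e_q^\top B=0$, and \eqref{eq:energy} with $w=e_q$ gives
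$Be_q=0$.

Increasing $y_i$ with $X$ fixed corresponds to $\Delta=e_ie_q^\top/\sigma$.
For this direction, $w(\Delta)$ equals $\ind_{\{i\in I\}}z_i$ plus a multiple
of $e_q$. Therefore
$\partial(x_i^\top\hat\beta)/\partial y_i=\ind_{\{i\in I\}}z_i^\top Bz_i=:H_i$,
and $\tr[LV]=k-\df$. For $i\in I$, take $w=z_i$ in \eqref{eq:energy} and use
$|H_i|\le\|Z\|\,\|Bz_i\|$. This gives $(1/K+1)H_i^2\le H_i$, that is,
$0\le H_i\le K/(1+K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
Let $\chi_m=\|L_mZu\|^2/k$, which is distributed as $\chi^2_k/k$. By
\eqref{eq:mono}, \eqref{eq:kkt} and the inequality $\ip{a}{b-a}\le\|b\|^2/4$,
\begin{align*}
\tau\|h_m-h_*\|^2
&\le\ip{h_*}{h_m-h_*}+\ip{L_mZh_m}{L_mZh_*-L_mZh_m}/k\\
&\le\ip{h_*}{h_m}-(1-\chi_m/4)\|h_*\|^2 .
\end{align*}
The average $\bar\chi$ of the $\chi_m$ has mean $1$ and variance at most
$2/k$, so $\PP(\bar\chi>3)\le1/(2k)$. On the event $\bar\chi\le3$, expand the
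square on the left and average over $m$:
\[
(1+2\tau)\Big\langle h_*,\frac1M\sum_mh_m\Big\rangle
\ge\tau Q+\frac{\|h_*\|^2}4\ge\sqrt{\tau Q}\,\|h_*\|.
\]
Since $1+2\tau\le3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
We apply (F1) to $F(Z)=L_Jt_mv_\ell^\top$, for which
$\ip{Z}{F}=t_m^\top L_Jt_\ell$. Write $\D_i$ for the derivative in the row
$z_i$. By \eqref{eq:dv},
\[
\D_iv_m[w]=-\ind_{\{i\in I_m\}}A_m\big(t_{m,i}\,w+\ip{w}{v_m}z_i\big).
\]
Since $v_\ell^\top A_\ell=0$, we get
$\tr\D_iv_\ell=-\ind_{\{i\in I_\ell\}}\kappa_\ell t_{\ell,i}$. Next,
$t_{m,i}=\ip{z_i}{v_m}$ and
$z_i^\top A_mz_i=z_i^\top B_mz_i-t_{m,i}z_i^\top B_m^\top v_m$, so
\[
\D_it_{m,i}[v_\ell]=(V_m)_{ii}\ip{v_m}{v_\ell}
+\ind_{\{i\in I_m\}}t_{m,i}\,z_i^\top w_0,
\qquad w_0=\ip{v_m}{v_\ell}B_m^\top v_m-A_mv_\ell .
\]
Now $\dv F=\sum_{i\in J}(t_{m,i}\tr\D_iv_\ell+\D_it_{m,i}[v_\ell])$, and hence
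\[
\ip{Z}{F}-\dv F
=t_m^\top L_J(I_n+\kappa_\ell L_\ell)t_\ell-\tr[L_JV_m]\ip{v_m}{v_\ell}
-t_m^\top L_JL_mZw_0 .
\]
The last term is at most $2K$ in absolute value, because
$\|w_0\|\le2/(k\tau)$.

For the right side of (F1), we have $\|F\|_F\le\|Z\|$ and
\[
\D F[\Delta]=L_J\Delta v_mv_\ell^\top+L_JZ\,\D v_m[\Delta]\,v_\ell^\top
+L_Jt_m\,\D v_\ell[\Delta]^\top .
\]
As a linear map of $\Delta$, the first term has Hilbert--Schmidt norm
$\sqrt{|J|}$. Each of the other two has rank at most $q$ and, by
\eqref{eq:dv}, operator norm at most $2K$. So
$\|\D F\|_F\le\sqrt n+4\sqrt q\,K$, and (F1) and \eqref{eq:moments} give
\[
t_m^\top L_J(I_n+\kappa_\ell L_\ell)t_\ell
=\tr[L_JV_m]\ip{v_m}{v_\ell}+O_2(n\eta).
\]
Use this for $J\cap I_\ell$ and multiply by $\omega_\ell\le1$. Adding the same
identity for $J\setminus I_\ell$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calib}]
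If $k\sqrt\tau<4$, then $\zeta/c\ge(k\sqrt\tau)^{-1/2}>1/2$, and the claim
holds with $\theta_*=0$. Suppose that $k\sqrt\tau\ge4$, and let
\[
a=\ip{u}{v_m},\qquad b=u^\top Z^\top L_mZv_m/k .
\]
The conditional law of $(a,b)$ given the subsamples depends neither on the
subsamples nor on $m$. Lemma~\ref{lem:stein}, with $J=I_m$ and the pairs
$(m,0)$ and $(0,m)$, gives
\[
b=\theta_ma+O_2(\eta/c),\qquad b=\omega_ma+O_2(\eta/c).
\]
By \eqref{eq:dv}, $\|\nabla a\|_F\le2\|Z\|/(k\tau)$ and
$\|\nabla b\|_F\le2\|Z\|(1+K)/k$. So (F2) and \eqref{eq:moments} give
$a=\E a+O_2(\eta)$ and $b=\E b+O_2(\eta/c)$. Since
$\theta_m,\omega_m\in[0,1]$, it follows that
\[
\theta_m\E a=\E b+O_2(\eta/c),\qquad \omega_m\E a=\E b+O_2(\eta/c).
\]
Finally, Lemma~\ref{lem:angle} and $a\ge-1$ give
$\E a\ge\sqrt\tau/3-2/(3k)\ge\sqrt\tau/6$. Divide by $\E a$ and take
$\theta_*=\E b/\E a$.
\end{proof}

\subsection{Standard facts}\label{app:facts}

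Let $Z\in\R^{n\times q}$ be standard Gaussian. In (F1) and (F2), the functions
are locally Lipschitz, and they and their first derivatives are square
integrable.

\begin{enumerate}
\item[(F1)] \emph{Second-order Stein inequality}
\citep[Theorem 2.1 and the Cauchy--Schwarz inequality]{belleczhang}.
For $F:\R^{n\times q}\to\R^{n\times q}$ with
$\dv F=\sum_{i,j}\partial F_{ij}/\partial z_{ij}$,
\[
\E\big(\ip{Z}{F}-\dv F\big)^2\le\E\|F\|_F^2+\E\|\D F\|_F^2 .
\]
\item[(F2)] \emph{Poincar\'e inequality} \citep[Theorem 3.20]{blm}.
For real-valued $\varphi$, $\Var\varphi(Z)\le\E\|\nabla\varphi(Z)\|_F^2$.
\item[(F3)] \emph{Operator norm} \citep[Theorem II.13]{ds}.
For $s\ge0$, $\PP(\|Z\|>\sqrt n+\sqrt q+s)\le e^{-s^2/2}$.
\item[(F4)] \emph{Sampling.}
If $x\in[0,1]^n$ is fixed and $I$ is a uniform $k$-element subset of $[n]$,
then $\sum_{i\in I}x_i$ has mean $c\sum_ix_i$ and variance at most
$c\sum_ix_i^2\le k$. This holds because the indicators $\ind_{\{i\in I\}}$
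have mean $c$ and nonpositive covariances.
\end{enumerate}

\section{Proofs of the corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:inter}}

The first claim is that $\xi^{\est}_{m\ell}=O_2(\zeta)$. Let
$W_m=I_n-(1-\theta_m)L_m$. For both choices of $J$ in \eqref{eq:denoms},
$d^{\est}_{m\ell}=\tr[L_JW_mW_\ell]$. The matrix $V_m-W_m$ is traceless and
vanishes outside $I_m$, so
\[
\big|\tr[L_JV_mU_\ell]-d^{\est}_{m\ell}\big|
\le k|\omega_\ell-\theta_\ell|+\big|\tr[L_\ell(V_m-W_m)]\big|.
\]
The first term is $O_2(n\zeta)$ by Lemma~\ref{lem:calib}. The second is zero
if $m=\ell$, and otherwise it is $O_2(\sqrt k)$ by (F4) applied to $V_m$ and
$W_m$. Lemma~\ref{lem:stein} gives the claim. The penalties may differ here:
the proof of Lemma~\ref{lem:stein} uses only \eqref{eq:dv} and the properties
of $B_m$, and Lemma~\ref{lem:calib} is needed for one fit at a time.

For the second claim we use the positivity argument of \citet{bdkpt}. Given
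the subsamples and the rows in $I_m\cap I_\ell$, the vectors $v_m$ and
$v_\ell$ are i.i.d. Hence $\ip{v_m}{v_\ell}$ has nonnegative mean given the
subsamples. By (F2), \eqref{eq:dv} and \eqref{eq:moments}, its negative part
$N_{m\ell}$ is $O_2(\eta)$. By \eqref{eq:cs}, $R_M\ge Q/M-Q\rms(N)$. Also
$\PP(|I_m\cap I_\ell|<nc^2/2)\le4/(nc^2)\le4\eta^2$ by (F4). So, outside an
event of probability $\lesssim M^2\eta^2$, we have $R_M\ge Q/(2M)$, all
overlaps have size at least $nc^2/2$, and \eqref{eq:lower} holds. Then
\[
d^{\ovlp}_{m\ell}\gtrsim nc^4\tau^2/\gamma^2,\qquad
d^{\full}_{m\ell}\ge\max(n-2k,\ n\theta_m\theta_\ell)\gtrsim n\tau^2/\gamma^2,
\]
where the last step separates the cases $c\le1/3$ and $c>1/3$. By
\eqref{eq:cs},
\[
|\tilde R^{\est}_M/R_M-1|
\le2M\rms(\xi^{\est})\max_{m,\ell}\frac{n}{d^{\est}_{m\ell}},
\]
and Markov's inequality completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:gcv}}

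In the notation of Appendix~\ref{app:thm},
$\tilde R^{\gcv}_M=R_M+\rho Q/(\nu^2M)+T_1$. We have $Q\ge R_M$ and $\nu\le1$,
and $\rho\ge c(1-c)\delta^2$ whenever $\bdf/k\ge\delta$. On that event,
\[
\tilde R^{\gcv}_M/R_M\ge1+2\epsilon-|T_1|/R_M,
\qquad\text{where }\epsilon=\delta^2c(1-c)/(2M).
\]
By \eqref{eq:final} and the argument of Remark~\ref{rem:compare},
$\PP(|T_1|>\epsilon R_M)\lesssim\gamma^{7/2}/(\epsilon\tau^{9/2}c\sqrt n)$.
Substituting the value of $\epsilon$ gives the result. \qed

\end{document}
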